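\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{observation}{Observation}
\newtheorem{remark}{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calT}{\mathcal{T}}

\title{A Short Proof of the Capacity of\\ Private Information Retrieval with Eavesdroppers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A user wants one of $K$ messages that are replicated on $N$ servers. No $T$ servers may learn which one, and an eavesdropper on any $E$ servers may learn nothing about the messages. Wang, Sun and Skoglund determined the capacity of this problem and the amount of randomness that the servers must share. We give a short, self-contained proof of their theorem. The answers are indexed by words of length $K$, and the undesired messages are encoded along the coordinate of the desired one. A single code, independent of $K$, does all the encoding. It exists because finitely many subspaces of equal dimension have a common complement over a large field. The same construction covers $E<T$ and $E\ge T$. Small modifications make it explicit and free of decoding errors, which answers two questions from the original paper.
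\end{abstract}

\section{Introduction}

Private information retrieval (PIR)~\cite{CGKS} lets a user read one of $K$ messages held by $N$ servers while hiding which message is read. Its capacity is the best possible ratio of message length to download, for long messages. Sun and Jafar found the capacity first for isolated servers~\cite{SJ1} and then for servers of which any $T$ may collude~\cite{SJ2}. In the second case it is $(1+T/N+\dots+(T/N)^{K-1})^{-1}$.

Suppose that, in addition, the messages must be hidden from an eavesdropper who sees the traffic of any $E$ servers. This problem is called ETPIR. Wang and Skoglund solved its symmetric version, in which the user may learn only the desired message~\cite{WS1}. For ETPIR itself they found the capacity when $E\ge T$ and gave bounds when $E<T$~\cite{WS2}. Wang, Sun and Skoglund~\cite{WSS} closed the gap, and we know of no other proof of their theorem.

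Most of the work in~\cite{WSS} lies in the scheme for $E<T$. Its answers are arranged in $K$ layers and sorted by the set of messages that they involve. Each pair of consecutive layers has its own precoding matrix, obtained from the Schwartz--Zippel lemma and a case analysis of block determinants. The range $T>N-E$ requires dummy symbols and a second construction for the desired message. Even without an eavesdropper, later schemes for colluding servers still organize the answers by sets of messages~\cite{DE,XZZ,SZ}.

The contribution of this paper is a proof without these steps. It rests on three choices.
\begin{enumerate}
\item The answers are indexed by the words of length $K$ over $N-E$ letters, and the $k$th letter decides whether message $k$ is present. On a line in the direction of the desired message, every other message is present everywhere or nowhere. Thus one code of $N\times(N-E)$ matrices serves all lines, and there are no layers.
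\item Modulo the noise that defeats the eavesdropper, privacy and correctness ask the same thing of this code: it should complement certain subspaces, all of one dimension. A greedy choice produces it.
\item The queries are uniformly random linear maps, with no rank condition. Privacy then follows from surjectivity, and it does not matter whether $T$ exceeds $N-E$.
\end{enumerate}

Several ingredients come from earlier work. The MDS-coded noise and the proportions in which the different sums of messages occur are those of~\cite{WSS}, and coding the undesired symbols so that they can be cancelled goes back to~\cite{SJ2}. For non-colluding servers, Tian, Sun and Chen~\cite{TSC} and Zhou, Tian, Sun and Liu~\cite{ZTSL} use a random word as the query, vary its desired coordinate, and omit answers that are identically zero. Our indexing is a deterministic form of that device. For $E=0$, our code is an MDS array code with the recovery property of Xu, Zhang and Zhang~\cite{XZZ}, who use one such code for each pair of consecutive layers. Queries built from uniformly random codewords appear in~\cite{FGHK}, and the existence of common complements is standard linear algebra. Our converse is the induction of~\cite{WSS}, shortened by averaging over sets of servers at the outset.

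\subsection{Notations}
We write $[a]=\{1,\dots,a\}$, with $[0]=\emptyset$, and $A_{\calI}=(A_i)_{i\in\calI}$. A symbol without its subscript denotes the whole tuple. Entropies are in $q$-ary units. Throughout,
\[
n=N-E,\qquad t=\max(T-E,0),\qquad
\sigma=1+\frac tn+\dots+\Big(\frac tn\Big)^{K-1}.
\]

\section{Problem Setup}

We use the model of~\cite{WSS}, with $K\ge1$, $1\le T\le N$ and $0\le E<N$. The messages $W_1,\dots,W_K$ are independent and uniform on $\F_q^L$. Every server holds all of them and a common random variable $S$. To retrieve $W_\theta$, the user draws queries $Q^\theta=(Q^\theta_1,\dots,Q^\theta_N)$. The variables $W$, $S$ and $Q^\theta$ are mutually independent. Server $i$ returns $A_i^\theta$, a function of $(Q_i^\theta,W,S)$. We consider sequences of schemes with $L\to\infty$ that meet three requirements.
\begin{itemize}
\item \emph{$E$-security.} $I(W;A^\theta_\calE,Q^\theta_\calE)=0$ for every $\theta$ and every set $\calE$ of $E$ servers.
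\item \emph{$T$-privacy.} For every set $\calT$ of $T$ servers, the law of $(Q^\theta_\calT,A^\theta_\calT,W,S)$ does not depend on $\theta$.
\item \emph{Correctness.} For every $\theta$, the user decodes $W_\theta$ from $(A^\theta,Q^\theta)$ with error probability tending to $0$. By Fano's inequality, $H(W_\theta\mid A^\theta,Q^\theta)=o(L)$.
\end{itemize}
The rate and the relative size of the common randomness are
\[
R=\frac{L}{\sum_{i=1}^N H(A_i^\theta)},\qquad \rho=\frac{H(S)}{L}.
\]
By privacy, $R$ does not depend on $\theta$. The capacity $C$ is the supremum of the numbers $R_0$ for which such a sequence exists with $R\ge R_0$. In the excluded case $E=N$, security contradicts correctness and the capacity is $0$.

\section{Main Result}

\begin{theorem}[Wang, Sun and Skoglund~\cite{WSS}]\label{thm:main}
ETPIR has capacity
\[
C=\frac{n}{N\sigma}=
\begin{cases}
\left(1-\frac EN\right)\left(1+\frac{T-E}{N-E}+\dots+\left(\frac{T-E}{N-E}\right)^{K-1}\right)^{-1}, & E<T,\\[6pt]
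1-\frac EN, & E\ge T.
\end{cases}
\]
It is attained with $\rho=\frac{E}{NC}=\frac{E\sigma}{n}$. Less randomness makes the problem infeasible: every sequence of schemes, whatever its rate, has $\liminf\rho\ge \frac{E\sigma}{n}$.
\end{theorem}

\begin{observation}
The scheme of~\cite{WSS} can fail to decode when $T>N-E$, and Observation~4 of that paper asks whether this can be avoided. Its concluding section also asks for explicit precoding matrices. Remarks~\ref{rem:zero} and~\ref{rem:explicit} give an explicit zero-error scheme over any finite field with at least $2N-E$ elements. Neither remark is needed for Theorem~\ref{thm:main}.
\end{observation}

\begin{observation}
For $E<T<N$ our messages have $(N-T)(N-E)^K$ field symbols, which is $N-T$ times as many as in~\cite{WSS}. This affects neither $R$ nor $\rho$.
\end{observation}

\section{Achievability when $T<N$}\label{sec:scheme}

If $T<E$, we replace $T$ by $E$. This strengthens privacy and leaves $t$ unchanged. So we may assume that $T=E+t$, and then $N-T=n-t>0$.

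We work over $\F=\F_{q^m}$ with $m$ large, and regard each message as a vector in $\F^\ell$. The number $\ell$ will be fixed, and $L=m\ell$ grows with $m$. Let $Z\subseteq\F^N$ consist of the evaluations of the polynomials of degree less than $E$ at distinct points $\alpha_1,\dots,\alpha_N$. Restriction to any $E$ coordinates is a bijection from $Z$ to $\F^E$. A \emph{noise matrix} is a matrix with $N$ rows whose columns all lie in $Z$.

\subsection{Elemental case $K=2$, $N=3$, $T=2$, $E=1$}

Here $n=2$, $t=1$, $\ell=4$, and $Z$ consists of the constant vectors. Suppose that the user wants $W_1$ and draws ten independent uniform linear forms on $\F^4$. Let $a_1,\dots,a_6$ be the values of six of them at $W_1$, and $b_1,\dots,b_4$ the values of the others at $W_2$. The servers share independent uniform symbols $s_1,s_2,s_3$. Each server is told the two forms in $W_1$ and the two forms in $W_2$ that occur in its row below, and returns the last three entries of that row.
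\[
\begin{array}{c|cc|cc}
\text{word} & 11 & 21 & 12 & 22\\ \hline
\text{Server 1} & 0 & a_1+s_1 & b_1+s_2 & a_4+b_4+s_3\\
\text{Server 2} & 0 & a_2+s_1 & (b_1+b_2)+s_2 & a_5+(b_4+b_3)+s_3\\
\text{Server 3} & 0 & a_3+s_1 & (b_1+b_3)+s_2 & a_6+(b_4+b_2+b_3)+s_3
\end{array}
\]
The noise hides each single answer. The four combinations of the $b_j$ in any two rows are linearly independent, so two servers see four independent uniform forms for each message. They would see the same with the roles of the messages exchanged.

Column $12$ reveals $b_2$ and $b_3$. The user then finds $a_2-a_1$, $a_3-a_1$, $a_5-a_4$ and $a_6-a_4$. These are the values of four independent uniform forms, so they determine $W_1$ with high probability. Four symbols are retrieved from nine.

\subsection{General parameters $K,N,T,E$}

\subsubsection{Precoding design}

In the example, the contribution of $W_2$ to the last two columns ranges over a space of $3\times2$ matrices. The following lemma supplies such a space in general.

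\begin{lemma}\label{lem:code}
If $|\F|>\binom NT+1$, there is a subspace $\calC\subseteq\F^{N\times n}$ such that
\begin{enumerate}
\item[(a)] $\calC$ contains all $N\times n$ noise matrices;
\item[(b)] restriction to any $T$ rows maps $\calC$ onto $\F^{T\times n}$;
\item[(c)] every matrix in $\calC$ whose first $t$ columns vanish is a noise matrix.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $V=(\F^N/Z)^n$ be the quotient of $\F^{N\times n}$ by the noise matrices. For each set $\calT$ of $T$ rows, let $B_\calT\subseteq V$ be the image of the matrices that vanish on $\calT$. Since $T\ge E$, no nonzero noise matrix vanishes on $\calT$, so $\dim B_\calT=(N-T)n=(n-t)n$. Let $B_0\subseteq V$ be the image of the matrices whose first $t$ columns vanish. It is a copy of $(\F^N/Z)^{n-t}$, so it also has dimension $(n-t)n$.

These $J=\binom NT+1$ subspaces $B$ have a common complement $D$. Indeed, start from $D=0$. As long as the sums $D\oplus B$, which all have the same dimension, are proper, they cover at most $J|V|/|\F|<|V|$ vectors. Adjoin an uncovered vector to $D$. All the sums remain direct, and we repeat.

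Let $\calC$ be the preimage of $D$ in $\F^{N\times n}$. Then (a) is clear. Since $D+B_\calT=V$, every matrix agrees on $\calT$ with a member of $\calC$, which is (b). Finally, $D\cap B_0=0$ gives (c).
\end{proof}

\subsubsection{Structure of the retrieval scheme}

An \emph{array} is a matrix over $\F$ with a row for each server and a column for each word $x\in[n]^K$. Message $k$ will occupy the columns
\[
X_k=\{x\in[n]^K: x_k>t\}.
\]
Their union $X$ has $n^K-t^K$ elements. Let $U_k$ be the space of arrays that vanish outside the columns $X_k$, and let $Z_k$ be the space of noise matrices in $U_k$. We take the message length to be
\[
\ell=\dim(U_k/Z_k)=n|X_k|=(n-t)\,n^K .
\]
None of this depends on the desired index $\theta$.

A \emph{$\theta$-line} is a set of $n$ words that differ only in position $\theta$, ordered by the letter in that position. The $\theta$-lines partition the columns, and
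\begin{equation}\label{eq:lines}
\begin{array}{l}
\text{$X_\theta$ omits the first $t$ words of every $\theta$-line;}\\
\text{$X_k$ is a union of $\theta$-lines if $k\ne\theta$.}
\end{array}
\end{equation}
Let $\calC^\theta$ be the space of arrays whose restriction to every $\theta$-line lies in $\calC$. Put
\[
Y_\theta=U_\theta,\qquad Y_k=U_k\cap\calC^\theta\quad(k\neq\theta).
\]

\medskip\noindent\textbf{Queries and answers:}
The user draws independent, uniformly random linear maps $\Phi_k:\F^\ell\to Y_k$ for $k\in[K]$. Server $i$ receives the $K$ maps $w\mapsto(\text{row $i$ of }\Phi_k(w))$. The common randomness $S$ is uniform among the arrays that are noise matrices and vanish outside $X$. Server $i$ returns row $i$ of
\begin{equation}\label{eq:answer}
A=\Phi_1(W_1)+\dots+\Phi_K(W_K)+S,
\end{equation}
leaving out the columns outside $X$, which are zero.

\medskip\noindent\textbf{$E$-security:}
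On any $E$ rows, the entries of $S$ in the columns $X$ are independent and uniform. The corresponding answers are therefore uniform and independent of $(W,Q^\theta)$. Since $Q^\theta$ is independent of $W$, security follows.

\medskip\noindent\textbf{$T$-privacy:}
Fix a set $\calT$ of $T$ servers. Restriction to these rows maps $Y_k$ onto $\F^{\calT\times X_k}$. For $k=\theta$ this is immediate. For $k\ne\theta$ it follows from~\eqref{eq:lines}, by applying Lemma~\ref{lem:code}(b) to each $\theta$-line in $X_k$. A uniform linear map followed by a fixed linear surjection is again uniform. Hence $Q^\theta_\calT$ consists of independent uniform linear maps $\F^\ell\to\F^{\calT\times X_k}$, $k\in[K]$, whatever $\theta$ is. These maps are independent of $(W,S)$, and the answers are computed by a rule that does not involve $\theta$. This proves privacy.

\medskip\noindent\textbf{Correctness:}
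Every term of~\eqref{eq:answer} other than $\Phi_\theta(W_\theta)$ lies in $\calC^\theta$; for $S$ this is Lemma~\ref{lem:code}(a). The user therefore solves
\[
A-\Phi_\theta(w)\in\calC^\theta
\]
for $w$, and $W_\theta$ is a solution. For any solution $w$, the array $\Phi_\theta(w-W_\theta)$ lies in $U_\theta\cap\calC^\theta$, and hence in $Z_\theta$ by~\eqref{eq:lines} and Lemma~\ref{lem:code}(c). So the solution is unique if the map $\F^\ell\to U_\theta/Z_\theta$ induced by $\Phi_\theta$ is invertible. This map is a uniform $\ell\times\ell$ matrix. Its $j$th column lies in the span of the earlier ones with probability at most $|\F|^{j-1-\ell}$. Summing over $j$ bounds the error probability by $1/(q^m-1)$, which tends to $0$.

\medskip\noindent\textbf{Achievable rate:}
The user downloads $N|X|$ symbols of $\F$, and $S$ is uniform on a space of dimension $E|X|$. Since
\[
\frac{|X|}{\ell}=\frac{n^K-t^K}{(n-t)\,n^K}=\frac{\sigma}{n},
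\]
we have $R\ge n/(N\sigma)$ and $\rho=E\sigma/n$. This proves achievability for $T<N$.

\begin{remark}[Zero error]\label{rem:zero}
We have $Z_k\subseteq Y_k\subseteq U_k$, so we can fix linear maps $G_k:\F^\ell\to Y_k$ that are onto modulo $Z_k$. Use $\Phi_k=G_kP_k+M_k$, where $P_k$ is a uniform automorphism of $\F^\ell$, as in~\cite{SJ2}, and $M_k:\F^\ell\to Z_k$ is a uniform linear map, all chosen independently. Now $\Phi_\theta$ always induces an invertible map to $U_\theta/Z_\theta$, so decoding never fails.

Only privacy needs a new argument. Let a bar denote restriction to the rows $\calT$. The map $\bar G_k$ induces a surjection onto $\bar U_k/\bar Z_k$, a space that does not depend on $\theta$. Two linear surjections from $\F^\ell$ onto the same space differ by an automorphism of $\F^\ell$. So if $G_k'$ is the map used for another desired index, then $\bar G_k'=\bar G_kP+M$ for a fixed automorphism $P$ and a fixed linear map $M:\F^\ell\to\bar Z_k$. Thus
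\[
\bar G'_kP_k+\bar M_k=\bar G_k\,(PP_k)+(MP_k+\bar M_k).
\]
The pair $(PP_k,\,MP_k+\bar M_k)$ has the same law as $(P_k,\bar M_k)$, so the law of $\bar\Phi_k$ does not depend on the desired index.
\end{remark}

\begin{remark}[An explicit code]\label{rem:explicit}
If $|\F|\ge N+n$, a code with properties (a)--(c) can be built from Cauchy and Vandermonde vectors, which are familiar in PIR from cross subspace alignment~\cite{JSJ}. Choose distinct $\beta_1,\dots,\beta_n$ outside $\{\alpha_1,\dots,\alpha_N\}$. For $a,b\in[n]$ define the column $u_a=\big(1/(\alpha_i-\beta_a)\big)_{i\in[N]}$ and the row $v_b=(1,\beta_b,\dots,\beta_b^{n-1})$. By partial fractions, $Z+\operatorname{span}\{u_a:a\in\calI\}$ consists of the evaluations of $f(z)/\prod_{a\in\calI}(z-\beta_a)$ with $\deg f<E+|\calI|$. It is therefore an MDS code of dimension $E+|\calI|$. In particular, the $u_a$ are independent modulo $Z$.

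Write $a\sim b$ if $a-b$ is congruent modulo $n$ to one of $0,\dots,t-1$. Let $\calC$ be spanned by the noise matrices and the products $u_av_b$ with $a\sim b$. Then (a) holds. The $v_b$ form a basis of $\F^n$, and $\calC$ consists of the sums $\sum_b c_bv_b$ in which each $c_b$ ranges over an MDS code of dimension $T$. This gives (b). A member of $\calC$ is also a noise matrix plus $\sum_a u_ay_a$, with $y_a\in\operatorname{span}\{v_b:a\sim b\}$. If its first $t$ columns vanish, so do the first $t$ entries of each $y_a$. A $t\times t$ Vandermonde matrix on distinct points is invertible, so every $y_a$ is zero. This gives (c).
\end{remark}

\section{Achievability when $T=N$}

Here $t=n$ and $\sigma=K$, and the user downloads every message, as in~\cite{WS2}. Take $\F$ and $Z$ as in Section~\ref{sec:scheme}, and let $\ell=n$. For each $k$, server $i$ returns coordinate $i$ of $(0,\dots,0,W_k)+S_k\in\F^N$, where the $S_k$ are independent and uniform in $Z$. There are no queries, so the scheme is private. Any $E$ answers are uniform and independent of $W$, so it is secure. The first $E$ coordinates determine $S_k$, and the others then give $W_k$. Finally, $R=n/(NK)$ and $\rho=EK/n$.

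\section{Converse}

Consider any sequence of schemes. For $\theta\in[K]$, $0\le j\le K$ and $0\le p\le N$, define
\[
h_j^\theta(p)=\binom Np^{-1}\sum_{\calI\subseteq[N],\ |\calI|=p}H(A^\theta_\calI\mid W_{[j]},Q^\theta).
\]

\begin{lemma}\label{lem:profile}
These functions have the following properties.
\begin{enumerate}
\item[(i)] $h_j^\theta$ is nondecreasing and concave, and $h_j^\theta(0)=0$.
\item[(ii)] $h_j^\theta(E)$ does not depend on $j$.
\item[(iii)] For $p\le T$, $h_j^\theta(p)$ does not depend on $\theta$.
\item[(iv)] $h_{j-1}^j(N)-h_j^j(N)=L-o(L)$ for $j\in[K]$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i) we use the usual argument for Han's inequality~\cite{CT}. The increment $h_j^\theta(p)-h_j^\theta(p-1)$ is the average, over all orderings $\pi$ of the servers, of
\[
H\big(A^\theta_{\pi(p)}\mid A^\theta_{\pi(1)},\dots,A^\theta_{\pi(p-1)},W_{[j]},Q^\theta\big).
\]
It is nonnegative. For $p\ge2$, removing $A^\theta_{\pi(1)}$ from the conditioning cannot decrease it, and turns the average into the previous increment.

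Given $Q^\theta_\calI$, the pair $(A^\theta_\calI,W)$ is a function of $(W,S)$ and so is independent of the other queries. We may therefore replace $Q^\theta$ by $Q^\theta_\calI$ in the definition of $h_j^\theta$. Now (ii) follows from security, which gives $I(W_{[j]};A^\theta_\calE\mid Q^\theta_\calE)=0$, and (iii) follows from privacy.

The difference in (iv) is $I(W_j;A^j\mid W_{[j-1]},Q^j)=L-H(W_j\mid A^j,W_{[j-1]},Q^j)$. This is $L-o(L)$ by correctness.
\end{proof}

\begin{lemma}\label{lem:gap}
Let $d_j=h_{j-1}^j(N)-h_{j-1}^j(E)$ for $j\in[K]$. Then $d_1\ge\sigma L-o(L)$.
\end{lemma}

\begin{proof}
By (iv) and (ii),
\[
d_j=L-o(L)+h_j^j(N)-h_j^j(E).
\]
Hence $d_j\ge L-o(L)$ for every $j$, which settles the case $t=0$. Suppose that $t>0$, so that $E<T$, and let $j<K$. Monotonicity, (iii) and concavity give, in turn,
\[
h_j^j(N)-h_j^j(E)\ \ge\ h_j^j(T)-h_j^j(E)\ =\ h_j^{j+1}(T)-h_j^{j+1}(E)\ \ge\ \frac tn\,d_{j+1}.
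\]
Thus $d_j\ge L-o(L)+\frac tn d_{j+1}$. Starting from $d_K\ge L-o(L)$, we obtain the claim.
\end{proof}

\subsection{The proof of $\liminf\rho\ge E\sigma/n$}

The last $n$ increments of $h_0^1$ have average $d_1/n$. By concavity, each of the first $E$ increments is at least this large, so
\begin{equation}\label{eq:noise}
h_0^1(E)\ge\frac En\,d_1 .
\end{equation}
Given all the messages and queries, the answers are functions of $S$. Together with (ii), \eqref{eq:noise} and Lemma~\ref{lem:gap}, this yields
\[
H(S)\ \ge\ h_K^1(E)\ =\ h_0^1(E)\ \ge\ \frac{E\sigma}{n}\,L-o(L).
\]

\subsection{The proof of $\limsup R\le n/(N\sigma)$}

Again by~\eqref{eq:noise} and Lemma~\ref{lem:gap},
\[
\sum_{i=1}^N H(A_i^1)\ \ge\ h_0^1(N)\ =\ h_0^1(E)+d_1\ \ge\ \frac Nn\,d_1\ \ge\ \frac{N\sigma}{n}\,L-o(L).
\]
Dividing the last two displays by $L$ and letting $L\to\infty$ completes the proof of Theorem~\ref{thm:main}. \qed

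\section{Conclusions}

Indexing the answers by words reduces the achievability of the ETPIR capacity, for any number of messages, to one statement about $N\times(N-E)$ matrices. Modulo noise, the matrices that vanish on $T$ given rows and those that vanish on $T-E$ given columns form spaces of the same dimension. This equality gives the common complement, and it shows where the ratio $(T-E)/(N-E)$ comes from. We have not tried to minimize the message length or the upload, both of which are exponential in $K$ in our scheme.

\end{document}
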